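\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rig}{\mathrm{rig}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
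\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\vol}{vol}

\title{Bondal--Orlov reconstruction for Deligne--Mumford stacks with arbitrary stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly what the derived category remembers about a smooth proper Deligne--Mumford stack in characteristic zero whose canonical bundle is ample, anti-ample or, more generally, nowhere torsion. No condition is placed on the stabilisers. Gerbe duality attaches to such a stack an orbifold with a Brauer class, and we show that this pair is a complete derived invariant. If only one of two derived equivalent stacks satisfies the hypothesis on the canonical bundle, we show that the two pairs are related by a crepant birational morphism. As an application, a stack with ample or anti-ample canonical bundle has only finitely many Fourier--Mukai partners among all smooth projective Deligne--Mumford stacks.
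\end{abstract}

\maketitle

\section{Introduction}

A variety can often be rebuilt from a category of sheaves on it. Gabriel \cite{Gab} did this using the abelian category of coherent sheaves. The derived category remembers less, since an abelian variety is derived equivalent to its dual. Nevertheless, Bondal--Orlov \cite{BO} showed that it determines a smooth projective variety whose canonical bundle $\omega$ is ample or anti-ample. The reason is that the Serre functor retains one piece of the tensor structure, namely tensoring by $\omega$, and the objects which are stable under this operation are supported at points.

It is natural to ask what becomes of this theorem for a smooth proper Deligne--Mumford (DM) stack $\bX$. For orbifolds, that is, stacks with trivial generic stabiliser, the question was taken up by Kawamata \cite{KaFlip,KaStacks}. The strongest result to date is due to Ito--Olander \cite{IO}. They call a line bundle \emph{nowhere torsion} if it has infinite order on every complete curve, and they prove that two derived equivalent orbifolds whose canonical bundles are both nowhere torsion are isomorphic. Once generic stabilisers are allowed, this statement is false. The three stacks
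\[
\bP(3,3,3),\qquad \bP^2\times B\mu_3,\qquad \bP^2\times BS_3
\]
have anti-ample canonical bundles and are pairwise non-isomorphic, yet the derived category of each is a product of three copies of $D^b(\bP^2)$. The reconstruction problem therefore has two parts: to find what the derived category can be expected to determine, and to prove that it does so. In this paper we settle both in characteristic zero.

The answer to the first part comes from the gerbe duality of Hellerman--Henriques--Pantev--Sharpe--Ando \cite{HHPSA} and Tang--Tseng \cite{TT}. A connected stack $\bX$ with generic stabiliser $K$ is a gerbe over an orbifold $\bX^{\rig}$. The irreducible representations of $K$ form a finite \'etale cover $\widehat{\bX}\to\bX^{\rig}$, usually disconnected. The obstruction to the existence of a universal representation is a Brauer class $\alpha_{\bX}$ on $\widehat{\bX}$. We call $(\widehat{\bX},\alpha_{\bX})$ the \emph{dual} of $\bX$. Coherent sheaves on $\bX$ are the same as twisted sheaves on the dual, so the dual is the most one can hope to recover.

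\begin{theorem}\label{thm:A}
Let $\bX,\bY$ be smooth proper DM stacks and consider the following conditions.
\begin{enumerate}
\item The duals $(\widehat{\bX},\alpha_{\bX})$ and $(\widehat{\bY},\alpha_{\bY})$ are isomorphic.
\item $\Coh(\bX)\simeq\Coh(\bY)$.
\item $D^b(\bX)\simeq D^b(\bY)$.
\end{enumerate}
Conditions (1) and (2) are always equivalent. If $\omega_{\bX}$ and $\omega_{\bY}$ are nowhere torsion, then all three are equivalent.
\end{theorem}

The theorem of Bondal--Orlov needs a hypothesis on only one of the two varieties. For stacks this is no longer so, since $\bP(1,1,2)$ is derived equivalent to the Hirzebruch surface $\mathbb{F}_2$, the crepant resolution of its coarse space. Our second result says that every such failure is accounted for by a crepant modification. Recall that an orbifold determines a pair $(X,\Delta_X)$, consisting of its coarse space and its branch divisor.

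\begin{theorem}\label{thm:B}
Let $\bX,\bY$ be smooth proper DM stacks with $\omega_{\bX}$ nowhere torsion. An equivalence $D^b(\bX)\simeq D^b(\bY)$ matches the connected components of the duals and induces a birational morphism $\pi\colon\widehat{Y}\to\widehat{X}$ of their coarse spaces such that
\[
K_{\widehat{Y}}+\Delta_{\widehat{Y}}=\pi^*(K_{\widehat{X}}+\Delta_{\widehat{X}}).
\]
Moreover $\pi^*\alpha_{\bX}=\alpha_{\bY}$ at every generic point.
\end{theorem}

In many cases there is no room for such a modification. For example, a connected orbifold with nowhere torsion canonical bundle and terminal pair $(X,\Delta_X)$ is not derived equivalent to any other smooth proper DM stack. Corollary~\ref{cor:unique} gives a more general criterion. Theorem~\ref{thm:B} also leads to the following finiteness result.

\begin{theorem}\label{thm:C}
Let $\bX$ be a smooth proper DM stack with $\omega_{\bX}$ or $\omega_{\bX}^{-1}$ ample. Up to isomorphism, there are only finitely many smooth projective DM stacks $\bY$ with $D^b(\bY)\simeq D^b(\bX)$.
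\end{theorem}

We assume nothing here about the canonical bundle or the stabilisers of $\bY$. Finiteness of Fourier--Mukai partners of varieties was conjectured by Kawamata \cite{KaDK}. It fails in general, by Lesieutre's example \cite{Les}, so some hypothesis on $\bX$ is needed.

Let us compare these results with earlier work. Ito--Olander treat tame stacks over any field and also study autoequivalence groups, neither of which we do. All their stacks have trivial generic stabiliser. Their theorem with a one-sided hypothesis requires the coarse space to be a scheme and $\omega_{\bX}$ to generate the representations of every stabiliser. Theorem~\ref{thm:B} has none of these restrictions. It is in the spirit of Kawamata's theorems \cite{KaDK,KaStacks} that derived equivalence implies $K$-equivalence when $K$ or $-K$ is big. Twisted versions of the Bondal--Orlov theorem were proved by Calabrese \cite{Cal}. Twisted versions of Gabriel's theorem, for schemes and algebraic spaces, are due to Perego \cite{Per}, Antieau \cite{Ant} and Calabrese--Groechenig \cite{CG}. The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:A} is gerbe duality and is not new.

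Our proof makes no use of Fourier--Mukai kernels. We first detect points by stability under a power of the Serre functor, following \cite{BO,Fav,CL,IO}. We then recover functions from the centres of Verdier quotients, an idea of Rouquier \cite{Rou} which also underlies Ito--Matsui's proof \cite{IM} of the Bondal--Orlov theorem. Two difficulties remain. The first is that a derived equivalence need not preserve the simple sheaves at a stacky point, and may even spread them along a subvariety of positive dimension. The second is that the coarse space is only an algebraic space, so it may have too few functions on Zariski open sets. We deal with both by pushing forward structure sheaves from schemes which are finite over the stack. These sheaves see all the simple sheaves at a point at once. They also show that the eigenvalues of a central element are regular along any such scheme (Proposition~\ref{prop:regular}), which lets us work one curve at a time.

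\subsubsection*{Notation and conventions}
The base field $k$ is algebraically closed and has characteristic zero. All equivalences are $k$-linear and exact. From now on a \emph{stack} is a smooth proper DM stack over $k$, possibly disconnected, unless we say otherwise. The coarse spaces of $\bX,\bY$ are written $X,Y$, and \emph{points} are closed points. A stack is \emph{projective} if its coarse space is. A line bundle is \emph{ample} if a positive power is the pullback of an ample bundle on the coarse space. We write $D^b(\bX)=D^b(\Coh\bX)$ and $\Hom^\bullet(E,F)=\bigoplus_i\Hom(E,F[i])$.

\section{Background: orbifolds and twisted sheaves}

In this section we collect the standard facts about stacks that we will use.

The coarse space $X$ of a stack $\bX$ exists by \cite{KeM} and is a normal proper algebraic space. Let $x$ be a point with stabiliser $G_x$. \'Etale locally near $x$, the stack is the quotient of a smooth scheme by $G_x$ \cite[Lemma~2.2.3]{AV}. After linearising the action, the infinitesimal neighbourhoods of the residual gerbe $BG_x$ take the form
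\begin{equation}\label{eq:local}
[\Spec(\Sym V/\fm^r)/G_x],
\end{equation}
where $V$ is the cotangent space and $\fm$ is the ideal generated by $V$.

By \cite[Th\'eor\`eme~16.6]{LMB}, every noetherian DM stack admits a finite surjective morphism from a scheme. By a \emph{curve in $\bX$} we mean a morphism $\nu\colon B\to\bX$ from a smooth connected projective curve such that $B\to X$ is not constant. The existence of finite covers shows that every irreducible curve in $X$ is the image of a curve in $\bX$. It also shows that a morphism from $B$ lifts along any proper surjection once we replace $B$ by a finite cover.

\begin{definition}[\cite{IO}]
A line bundle $\cL$ on $\bX$ is \emph{nowhere torsion} if $\nu^*\cL$ has infinite order in $\Pic B$ for every curve $\nu\colon B\to\bX$.
\end{definition}

Ample and anti-ample bundles are nowhere torsion. Taking norms, we see that a line bundle on $B$ which becomes torsion on a finite cover is itself torsion.

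An \emph{orbifold} is a stack with trivial generic stabilisers. For an orbifold, $G_x$ acts faithfully on $V$. The stabiliser at a general point of a prime divisor $D\subset X$ is then cyclic, say of order $e_D$, and we put
\[
\Delta_X=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D .
\]
The pair $(X,\Delta_X)$ is $\bQ$-factorial and klt. For $m$ sufficiently divisible, $\omega_{\bX}^{m}$ is the pullback of $\cO_X(m(K_X+\Delta_X))$.

\begin{proposition}\label{prop:orbifold}
Let $\bX,\bY$ be connected orbifolds.
\begin{enumerate}
\item Every isomorphism $(Y,\Delta_Y)\simeq(X,\Delta_X)$ lifts to an isomorphism $\bY\simeq\bX$.
\item The restriction map $H^2(\bX,\Gm)\to\Br k(X)$ is injective. In particular, $H^2(\bX,\Gm)$ is torsion.
\end{enumerate}
\end{proposition}

Part (1) follows from Geraschenko--Satriano's theorem \cite[Theorem~1]{GS}, which builds $\bX$ from $(X,\Delta_X)$ by taking canonical stacks and root stacks. For part (2), see \cite[Proposition~2.5]{AM}.

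A \emph{twisted orbifold} is a pair $(\bX,\alpha)$, where $\bX$ is an orbifold and $\alpha\in H^2(\bX,\Gm)$. As $\alpha$ is torsion, it comes from a $\mu_N$-gerbe $\bX_\alpha\to\bX$ for some $N$. This gerbe is again a stack in our sense, with coarse space $X$. Its stabiliser $\widetilde G_x$ at $x$ is a central extension of $G_x$ by $\mu_N$. Every coherent sheaf on $\bX_\alpha$ decomposes functorially as $\cF=\bigoplus_{i\in\bZ/N}\cF_i$ according to the weights of $\mu_N$. A \emph{twisted sheaf} is one with $\cF=\cF_1$. Up to equivalence, the category $\Coh(\bX,\alpha)$ of twisted sheaves depends only on $\alpha$ \cite[Section~3.1]{Lie}.

Let $\cD=D^b(\bX,\alpha)$ be its bounded derived category. We regard the support of an object as a closed subset of $X$. For $U\subseteq X$ open, $\cD(U)$ denotes the corresponding category over $U$. For $Z\subseteq U$ closed, $\cD_Z(U)$ denotes the full subcategory of objects supported in $Z$. We abbreviate $\cD_Z(X)$ to $\cD_Z$.

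\begin{proposition}\label{prop:standard}
Let $(\bX,\alpha)$ be a connected twisted orbifold of dimension $n$.
\begin{enumerate}
\item The functor $(-)\otimes\omega_{\bX}[n]$ is a Serre functor on $\cD$.
\item The category $\cD_Z(U)$ is the bounded derived category of twisted sheaves over $U$ supported in $Z$. In particular, objects with disjoint supports are orthogonal, and an object with finite support is a direct sum of objects supported at single points.
\item Restriction identifies $\cD/\cD_{X\setminus U}$ with $\cD(U)$.
\item The quotient of $\cD$ by the objects whose support is not all of $X$ is the bounded derived category of twisted sheaves on $\Spec k(X)$. These form a semisimple category with one simple object, whose endomorphism algebra is a central division algebra representing $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Serre duality on $\bX_\alpha$ \cite{Nir,HP}, since the canonical bundle of $\bX_\alpha$ is pulled back from $\bX$. Part (2) follows from the Artin--Rees lemma as in \cite[1.15]{Kel}. Coherent sheaves extend from open substacks, so the abelian categories in (3) and (4) are Serre quotients of $\Coh(\bX,\alpha)$, and \cite[Theorem~3.2]{Miy} applies. Twisted sheaves over a field are described in \cite[Section~3.1]{Lie}.
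\end{proof}

\section{The dual of a stack}

In this section we recall gerbe duality \cite{HHPSA,TT} in the algebraic form we need. It reduces our problem to one about twisted orbifolds. All constructions are made one component at a time, so let $\bX$ be a connected stack.

In a chart $[U/G]$ with $U$ connected, let $K$ be the kernel of the action of $G$ on $U$. These kernels glue to a finite \'etale normal subgroup of the inertia stack. Rigidifying along it \cite[Appendix~A]{AOV} gives an orbifold $\bX^{\rig}$ and a gerbe $\bX\to\bX^{\rig}$, which \'etale locally on the base is $S\times BK\to S$.

Let $\cI$ be the moduli stack over $\bX^{\rig}$ whose objects over $S\to\bX^{\rig}$ are the vector bundles on $\bX\times_{\bX^{\rig}}S$ that restrict to an irreducible representation on every geometric fibre. On $S\times BK$ with $S$ connected, these are the bundles $\cL\otimes\rho$, where $\cL\in\Pic S$ and $\rho\in\Irr K$. Hence $\cI$ is locally $S\times\Irr K\times B\Gm$. It is therefore a $\Gm$-gerbe over a representable finite \'etale cover $\widehat{\bX}\to\bX^{\rig}$ of degree $|\Irr K|$. In particular, $\widehat{\bX}$ is an orbifold.

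\begin{definition}
The \emph{dual} of $\bX$ is the twisted orbifold $(\widehat{\bX},\alpha_{\bX})$, where $\alpha_{\bX}$ is the inverse of the class of $\cI$. We write $\widehat X$ for its coarse space.
\end{definition}

\begin{proposition}\label{prop:dual}
Let $\bX$ be a connected stack.
\begin{enumerate}
\item There is an equivalence $\Coh(\widehat{\bX},\alpha_{\bX})\simeq\Coh(\bX)$.
\item One connected component of $\widehat{\bX}$ maps isomorphically to $\bX^{\rig}$. Thus $\widehat{\bX}$ is connected if and only if $\bX$ is an orbifold, in which case the dual is $(\bX,0)$.
\item If $\omega_{\bX}$ is nowhere torsion, ample or anti-ample, then so is $\omega_{\widehat{\bX}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
An $\alpha_{\bX}$-twisted sheaf is a sheaf of weight $-1$ on $\cI$. Its tensor product with the universal bundle has weight zero, so it descends to $\bX\times_{\bX^{\rig}}\widehat{\bX}$, and we push the result forward to $\bX$. This functor commutes with \'etale base change on $\bX^{\rig}$. Locally it is
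\[
(\cF_\rho)_{\rho\in\Irr K}\longmapsto\bigoplus_\rho\cF_\rho\otimes\rho ,
\]
which is an equivalence by isotypic decomposition. Part (1) follows by descent.

The trivial representation gives a section of $\widehat{\bX}\to\bX^{\rig}$, which proves (2). For (3), both $\bX\to\bX^{\rig}$ and $\widehat{\bX}\to\bX^{\rig}$ are proper, \'etale and surjective, and they are finite on coarse spaces. Both canonical bundles are thus pulled back from $\bX^{\rig}$, and each of the three properties passes up and down along such maps.
\end{proof}

\section{Skyscraper sheaves and Serre stability}\label{sec:sky}

In this section we explain how to detect points and supports inside $\cD=D^b(\bX,\alpha)$, where $(\bX,\alpha)$ is a connected twisted orbifold.

The simple twisted sheaves supported at $x$ are the irreducible representations of $\widetilde G_x$ of weight one. We call them the \emph{simples at $x$}. By Nakayama's lemma, a twisted sheaf whose support contains $x$ has one of them as a quotient. By d\'evissage, their classes form a basis of $K_0(\cD_x)$. The next lemma fails for stacks with generic stabilisers, which is why we pass to the dual.

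\begin{lemma}\label{lem:linked}
Any two simples at $x$ are joined by a chain of simples at $x$ in which consecutive terms have a non-zero $\Ext^1$ in one direction or the other.
\end{lemma}

\begin{proof}
Otherwise the simples at $x$ fall into two non-empty classes with no extensions between them, and every twisted sheaf supported at $x$ splits accordingly. It therefore suffices to find an indecomposable sheaf having all the simples at $x$ as composition factors.

Let $S$ be a simple at $x$. Using \eqref{eq:local} for $\bX_\alpha$, put $M=S\otimes\Sym V/\fm^r$. This is indecomposable, since $M/\fm M$ is simple. The group $G_x$ acts faithfully on $V$, so it has a free orbit in $\Spec\Sym V$. Hence $\Sym V/\fm^r$ contains the regular representation $kG_x$ for $r\gg0$. Finally, $S\otimes kG_x\simeq\operatorname{Ind}_{\mu_N}^{\widetilde G_x}\operatorname{Res}S$ contains every irreducible representation of weight one.
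\end{proof}

Following \cite[Section~3]{AC}, we take the skyscraper sheaf at a stacky point to be the regular representation of its stabiliser. Let $U\subseteq X$ be open and let $q\colon T\to\bX_\alpha|_U$ be a finite morphism from a reduced scheme. For a point $t\in T$, we also write $q(t)$ for its image in $X$. Define twisted sheaves
\[
\cF_T=(q_*\cO_T)_1,\qquad \cF_t=(q_*k(t))_1 .
\]
The sheaf $q_*k(t)$ is the regular representation of $\widetilde G_{q(t)}$. Thus $\cF_t$ is a direct sum of simples at $q(t)$, and each of them occurs. Since $q_*$ is exact, there are surjections
\begin{equation}\label{eq:surj}
\cF_T\longrightarrow\cF_t .
\end{equation}

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item A point $x$ lies in the support of $E\in\cD$ if and only if $\Hom^\bullet(E,S)\neq0$ for some simple $S$ at $x$.
\item For every closed $Z\subseteq X$, there is a twisted sheaf $\cG_Z$ with support $Z$ such that $\Hom^\bullet(\cG_Z,P)\neq0$ whenever $x\in Z$ and $0\neq P\in\cD_x$.
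\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin\Supp E$, then $\Hom^\bullet(E,S)=0$ by Proposition~\ref{prop:standard}(2). Otherwise let $i$ be maximal with $x\in\Supp H^i(E)$, and choose a simple quotient $S$ of $H^i(E)$ at $x$. The non-zero map $\tau_{\leq i}E\to S[-i]$ extends to $E$, because $\tau_{>i}E$ is supported away from $x$. This proves (1).

For (2), choose a reduced scheme $T$ with a finite map to $\bX_\alpha$ whose image in $X$ is $Z$, and put $\cG_Z=\cF_T$. Let $H^j(P)$ be the lowest non-zero cohomology sheaf of $P$. It contains a simple at $x$, which is a quotient of $\cG_Z$ by \eqref{eq:surj}. Hence $\Hom(\cG_Z,P[j])=\Hom(\cG_Z,H^j(P))\neq0$.
\end{proof}

We now relate finite support to the Serre functor. The argument for part (2) below is the determinant argument of \cite{IO}.

\begin{lemma}\label{lem:serre}
\leavevmode
\begin{enumerate}
\item If $m$ is divisible by the orders of all the groups $G_x$, then $P\otimes\omega_{\bX}^m\simeq P$ for every $P\in\cD$ with finite support.
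\item Let $\cF$ be a twisted sheaf with $\cF\otimes\omega_{\bX}^m\simeq\cF$ for some $m>0$. Then $\nu^*\omega_{\bX}$ is torsion for every curve $\nu\colon B\to\bX$ with image in $\Supp\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:standard}(2), we may assume in (1) that $P$ is a bounded complex of sheaves on one infinitesimal neighbourhood of a point $x$. The group $G_x$ acts trivially on the fibre of $\omega_{\bX}^m$. Averaging a generator then trivialises $\omega_{\bX}^m$ on this neighbourhood.

For (2), we may pass to a finite cover of $B$ and assume that $\nu$ lifts to $\bX_\alpha$. The quotient $W$ of $\nu^*\cF$ by its torsion subsheaf is a vector bundle of some rank $r>0$, and $W\otimes\nu^*\omega_{\bX}^m\simeq W$. Taking determinants gives $\nu^*\omega_{\bX}^{mr}\simeq\cO_B$.
\end{proof}

\section{Central elements and regular functions}

In this section we recover functions from the derived category. We keep the notation of Section~\ref{sec:sky}, and fix an open set $U\subseteq X$ and a closed set $Z\subseteq U$.

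A \emph{central element} of a triangulated category is a natural endomorphism $z$ of the identity functor which commutes with the shift. Equivalences carry central elements to central elements.

\begin{lemma}\label{lem:eigen}
Let $z$ be a central element of $\cD_Z(U)$ and let $x\in Z$. There is a unique scalar $\hat z(x)$ such that $z-\hat z(x)$ is nilpotent on every object of $\cD_x(U)$. On each simple at $x$, the element $z$ acts as $\hat z(x)$.
\end{lemma}

\begin{proof}
On each simple, $z$ acts by a scalar. A non-zero morphism $S\to S'[1]$ forces the scalars for $S$ and $S'$ to agree. By Lemma~\ref{lem:linked} there is therefore a single scalar $\hat z(x)$.

Put $w=z-\hat z(x)$, and let $A\to B\to C$ be an exact triangle with $w_A^a=0$ and $w_C^c=0$. Then $w_B^c$ factors through $A$, so $w_B^{a+c}=0$. Every object of $\cD_x(U)$ is an iterated extension of shifts of simples, so the lemma follows.
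\end{proof}

If $z$ is multiplication by a function, then $\hat z$ is that function. In general we have the following.

\begin{proposition}\label{prop:regular}
Let $z$ be a central element of $\cD_Z(U)$.
\begin{enumerate}
\item Let $q\colon T\to\bX_\alpha|_U$ be a finite morphism from a reduced scheme, with image in $Z$. Then $\hat z\circ q$ is a regular function on $T$.
\item If $Z=U$ is non-empty, then $\hat z\in\cO_X(U)$. Furthermore, $z$ acts as multiplication by $\hat z$ on some twisted sheaf with support $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\varphi=\hat z\circ q$. Choose an \'etale surjection $W\to\bX_\alpha|_U$ from an affine scheme and write $W\times_{\bX_\alpha}T=\Spec R$. The projection $p\colon\Spec R\to T$ is \'etale and surjective, so $R$ is reduced.

On $W$, the sheaf $q_*\cO_T$ corresponds to the module $R$, and $\cF_T$ corresponds to a direct summand $R_1\subseteq R$. The sheaf $q_*k(t)$ corresponds to the module of functions on the finite set $p^{-1}(t)$. The map \eqref{eq:surj} is given by restricting functions to this set.

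The endomorphism $z$ of $\cF_T$ induces an endomorphism $\zeta$ of $R_1$. On the semisimple sheaf $\cF_t$, the element $z$ acts as the scalar $\varphi(t)$. Naturality with respect to \eqref{eq:surj} therefore gives
\begin{equation}\label{eq:pointwise}
\zeta(f)(s)=\varphi(p(s))\,f(s)\qquad\text{for all $f\in R_1$ and all points $s\in\Spec R$.}
\end{equation}
Fix $t\in T$. Since $\cF_t\neq0$, there are $f\in R_1$ and $s\in p^{-1}(t)$ with $f(s)\neq0$. On the open set $T'\subseteq\Spec R$ where $f$ does not vanish, $\varphi\circ p=\zeta(f)/f$ is regular. Its two pullbacks to the reduced scheme $T'\times_TT'$ agree at every point, so they are equal. By \'etale descent, $\varphi$ is regular on the open neighbourhood $p(T')$ of $t$. This proves (1).

For (2), choose $T$ integral and $q$ surjective, and let $d$ be the degree of the finite map $T\to U$. As $U$ is normal, $h=\frac1d\operatorname{Tr}(\varphi)$ is a regular function on $U$. The function $\varphi$ is constant on the fibres of $T\to U$, so $h=\hat z$ wherever this map is \'etale. The regular functions $h\circ q$ and $\varphi$ thus agree on a dense open subset of $T$, and hence everywhere. It follows that $\hat z=h$. Equation~\eqref{eq:pointwise} now says that $z$ acts on $\cF_T$ as multiplication by $h$.
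\end{proof}

\begin{corollary}\label{cor:indec}
The derived category of a connected twisted orbifold is not a product of two non-zero triangulated categories. Hence a derived equivalence between twisted orbifolds matches their connected components.
\end{corollary}

\begin{proof}
Suppose that $\cD=\cD'\times\cD''$. Projection onto $\cD'$ defines an idempotent central element $z$. The function $\hat z$ is regular and takes only the values $0$ and $1$, so it is constant. After exchanging the factors we may assume that $\hat z=1$. Then every simple lies in $\cD'$, and Lemma~\ref{lem:support}(1) gives $\cD''=0$.
\end{proof}

\section{The reconstruction theorem}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Both follow from the next result, which makes no assumption on either canonical bundle.

\begin{theorem}\label{thm:main}
Let $(\bX,\alpha)$ and $(\bY,\beta)$ be connected twisted orbifolds, with derived categories $\cD$ and $\cE$. Let $\Phi\colon\cD\to\cE$ be an equivalence such that $\Phi^{-1}S$ has finite support for every simple twisted sheaf $S$ on $\bY$. Then there is a birational morphism $\pi\colon Y\to X$ with the following properties.
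\begin{enumerate}
\item $\Phi(\cD_Z)=\cE_{\pi^{-1}Z}$ for every closed $Z\subseteq X$.
\item $\pi^*\alpha=\beta$ in $\Br k(Y)$.
\item $\omega_{\bY}$ is torsion on every curve in $\bY$ which is contracted by $\pi$.
\item $\pi_*\Delta_Y=\Delta_X$ and $K_Y+\Delta_Y=\pi^*(K_X+\Delta_X)$.
\end{enumerate}
If $\pi$ has finite fibres, then $(\bY,\beta)\simeq(\bX,\alpha)$.
\end{theorem}

We first construct $\pi$ as a map on points, then show that it is a morphism, and finally compare the Brauer classes and branch divisors.

\subsection{The map on points}

Let $S$ be a simple at $y\in Y$. The object $\Phi^{-1}S$ is indecomposable and has finite support, so it is supported at a single point. By Lemma~\ref{lem:linked} and the orthogonality of objects with disjoint supports, this point depends only on $y$. We call it $\pi(y)$.

Equivalences commute with Serre functors. Applying Lemma~\ref{lem:serre}(1) on both sides, we find $S[m\dim X]\simeq S[m\dim Y]$ for some $m>0$. Hence $\dim X=\dim Y$.

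\begin{lemma}\label{lem:continuous}
The map $\pi$ is continuous and surjective, and $\Phi(\cD_Z)=\cE_{\pi^{-1}Z}$ for every closed $Z\subseteq X$.
\end{lemma}

\begin{proof}
Let $E\in\cD$. By Lemma~\ref{lem:support}(1), a point $y$ lies in $\Supp\Phi E$ if and only if $\Hom^\bullet(E,\Phi^{-1}S)\neq0$ for some simple $S$ at $y$. This gives
\begin{equation}\label{eq:supp}
\Supp\Phi E\subseteq\pi^{-1}(\Supp E).
\end{equation}
By Lemma~\ref{lem:support}(2), equality holds for $E=\cG_Z$. Hence $\pi^{-1}Z$ is closed, and it is non-empty if $Z$ is. So $\pi$ is continuous and surjective, and $\Phi(\cD_Z)\subseteq\cE_{\pi^{-1}Z}$.

Conversely, let $F\in\cE_{\pi^{-1}Z}$ and let $S'$ be a simple at a point $x\notin Z$. By \eqref{eq:supp}, the supports of $F$ and $\Phi S'$ are disjoint, so $\Hom^\bullet(\Phi^{-1}F,S')=0$. Thus $x\notin\Supp\Phi^{-1}F$.
\end{proof}

Let $U\subseteq X$ be open and $Z\subseteq U$ closed. By the lemma and Proposition~\ref{prop:standard}(3), $\Phi$ induces an equivalence $\cD(U)\simeq\cE(\pi^{-1}U)$. Applying the lemma to $Z\cup(X\setminus U)$, we see that this restricts to an equivalence
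\[
\cD_Z(U)\simeq\cE_{\pi^{-1}Z}(\pi^{-1}U).
\]
Let $z$ and $z'$ be central elements of these two categories which correspond to each other. Applying Lemma~\ref{lem:eigen} to a simple $S$ at $y$ and to $\Phi^{-1}S$ gives
\begin{equation}\label{eq:transport}
\hat z'(y)=\hat z(\pi(y))\qquad\text{for all }y\in\pi^{-1}Z .
\end{equation}

\subsection{Algebraicity}

\begin{lemma}\label{lem:morphism}
The map $\pi$ is induced by a birational morphism $Y\to X$.
\end{lemma}

\begin{proof}
Let $U\subseteq X$ be a non-empty open subspace which is an affine scheme. Take $z$ to be multiplication by $f\in\cO_X(U)$. Then \eqref{eq:transport} and Proposition~\ref{prop:regular}(2) show that $f\circ\pi$ is regular on $\pi^{-1}U$. Hence $\pi$ is a morphism over $U$. Taking instead $z'$ to be multiplication by a function, we see that every regular function on $\pi^{-1}U$ has the form $f\circ\pi$. Thus
\begin{equation}\label{eq:functions}
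\pi^*\colon\cO_X(U)\xrightarrow{\ \sim\ }\cO_Y(\pi^{-1}U).
\end{equation}

Such open sets need not cover $X$. Fix one of them, and let $\Gamma\subseteq Y\times X$ be the closure of the graph of $\pi|_{\pi^{-1}U}$, with its reduced structure. We claim that every point $(y,x)\in\Gamma$ satisfies $x=\pi(y)$.

We may assume that $(y,x)$ is not on the graph. By Chow's lemma, it lies on an irreducible curve in $\Gamma$ which meets the graph. This curve is not contracted in $Y$. We therefore obtain a curve $\nu\colon B\to\bY_\beta$, a morphism $\gamma\colon B\to X$ and a point $b\in B$ with $\nu(b)=y$ and $\gamma(b)=x$, such that
\[
\gamma=\pi\circ\nu\quad\text{at all but finitely many points of }B .
\]
Put $C=\gamma(B)$. By continuity of $\pi$, we have $\pi(\nu(B))\subseteq C$. If $C$ is a point, the claim follows. Otherwise $C$ is a proper integral algebraic space of dimension one, and so is a projective curve.

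Suppose that $\pi(y)\neq x$. Choose a point $c\in C$ different from both. The curve $C^\circ=C\setminus\{c\}$ is affine, so there is $g\in\cO(C^\circ)$ with $g(\pi(y))\neq g(x)$. Now $C^\circ$ is closed in $U'=X\setminus\{c\}$, and its infinitesimal neighbourhoods in $U'$ are affine, being thickenings of an affine scheme. Hence $g$ lifts to a compatible system of functions on these neighbourhoods. Multiplication by this system is a natural endomorphism of the twisted sheaves over $U'$ supported in $C^\circ$. By Proposition~\ref{prop:standard}(2), it defines a central element $z$ of $\cD_{C^\circ}(U')$, and $\hat z=g$.

The corresponding central element $z'$ has $\hat z'=g\circ\pi$ by \eqref{eq:transport}. The open set $B^\circ=\nu^{-1}(\pi^{-1}U')$ contains $b$. It is finite over $\bY_\beta|_{\pi^{-1}U'}$ and has image in $\pi^{-1}C^\circ$. By Proposition~\ref{prop:regular}(1), the function $g\circ\pi\circ\nu$ is regular on $B^\circ$. The function $g\circ\gamma$ is regular near $b$, and the two agree at all but finitely many points. They therefore agree at $b$, that is, $g(\pi(y))=g(x)$. This contradiction proves the claim.

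The projection $\Gamma\to Y$ is thus proper, birational and injective on points. As $Y$ is normal, it is an isomorphism, and $Y\simeq\Gamma\to X$ is a morphism inducing $\pi$. It is surjective and $\dim Y=\dim X$, so it is finite over some non-empty affine open $U$. By \eqref{eq:functions} it is an isomorphism over this $U$.
\end{proof}

\subsection{Brauer classes and branch divisors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have constructed $\pi$ and proved (1).

For (2), note that a closed subset of $Y$ is proper if and only if its image in $X$ is, since $\pi$ is birational. By (1) and Proposition~\ref{prop:standard}(4), $\Phi$ induces an equivalence between the derived categories at the generic points. The indecomposable objects of these categories are the shifts of the simple objects $S_X$ and $S_Y$. We thus get an isomorphism of division algebras $\theta\colon\End S_X\to\End S_Y$.

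Let $U\subseteq X$ be a non-empty affine open and let $f\in\cO_X(U)$. By \eqref{eq:transport} and Proposition~\ref{prop:regular}(2), the central element corresponding to $f$ acts as $\pi^*f$ on a twisted sheaf with support $\pi^{-1}U$. At the generic point, this sheaf is a non-zero sum of copies of $S_Y$. Hence $\theta(f)=\pi^*f$. So $\theta$ restricts to $\pi^*\colon k(X)\to k(Y)$ on centres, which proves (2).

For (3), let $C\subseteq\pi^{-1}(x)$ be an irreducible curve and consider the twisted sheaf $\cG_C$ of Lemma~\ref{lem:support}(2). By (1), the object $P=\Phi^{-1}\cG_C$ lies in $\cD_x$, so $P\otimes\omega_{\bX}^m\simeq P$ for some $m>0$. Since $\Phi$ commutes with Serre functors and $\dim X=\dim Y$, we get $\cG_C\otimes\omega_{\bY}^m\simeq\cG_C$. Now apply Lemma~\ref{lem:serre}(2).

For (4), let $D\subset X$ be a prime divisor with strict transform $D'\subset Y$. As $X$ is normal, $\pi$ is an isomorphism over a general point $x\in D$, and its preimage $y$ is a general point of $D'$. The group $\widetilde G_x$ is a central extension of a cyclic group of order $e_D$, so it is abelian and has exactly $e_D$ characters of weight one. Hence $K_0(\cD_x)$ has rank $e_D$, and likewise $K_0(\cE_y)$ has rank $e_{D'}$. By (1) we have $\cD_x\simeq\cE_y$, so $e_D=e_{D'}$. This shows that $\pi_*\Delta_Y=\Delta_X$.

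Choose canonical divisors with $\pi_*K_Y=K_X$. The $\bQ$-Cartier divisor
\[
E=K_Y+\Delta_Y-\pi^*(K_X+\Delta_X)
\]
then satisfies $\pi_*E=0$. By (3), it has degree zero on every contracted curve. The negativity lemma \cite[Lemma~3.39]{KM}, applied to $E$ and to $-E$, gives $E=0$. That lemma is stated for varieties, but we reduce to this case by working \'etale locally on $X$ and pulling $E$ back to a normal projective model given by Chow's lemma.

Finally, suppose that $\pi$ has finite fibres. It is then an isomorphism by Zariski's main theorem, and it identifies $\Delta_Y$ with $\Delta_X$. By Proposition~\ref{prop:orbifold}(1), it lifts to an isomorphism $\bY\simeq\bX$. This identifies $\beta$ with $\alpha$, by (2) and Proposition~\ref{prop:orbifold}(2).
\end{proof}

\subsection{Consequences for stacks}

\begin{proposition}\label{prop:hypothesis}
If $\omega_{\bX}$ is nowhere torsion, then every equivalence $\Phi\colon D^b(\bX,\alpha)\to D^b(\bY,\beta)$ between connected twisted orbifolds satisfies the hypothesis of Theorem~\ref{thm:main}.
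\end{proposition}

\begin{proof}
Let $S$ be a simple on $\bY$ and put $P=\Phi^{-1}S$. By Lemma~\ref{lem:serre}(1) and compatibility with Serre functors, there is $m>0$ with
\[
P\otimes\omega_{\bX}^m[m\dim X]\simeq P[m\dim Y].
\]
Comparing the top degrees in which the two sides have cohomology gives $\dim X=\dim Y$. Every cohomology sheaf of $P$ is therefore stable under tensoring by $\omega_{\bX}^m$. By Lemma~\ref{lem:serre}(2), its support contains no curve, and so is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:dual}, the duals are derived equivalent and $\omega_{\widehat{\bX}}$ is nowhere torsion. Corollary~\ref{cor:indec} matches up their components. Now apply Proposition~\ref{prop:hypothesis} and Theorem~\ref{thm:main} to each pair of components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:dual}(1), and (2)$\Rightarrow$(3) is clear. For the other two, we pass to the duals and work one component at a time.

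An equivalence of abelian categories is a bijection on simples and preserves $\Ext^1$. It therefore satisfies the hypothesis of Theorem~\ref{thm:main}, and $\pi$ is bijective by Lemma~\ref{lem:linked}. The last assertion of that theorem gives (2)$\Rightarrow$(1).

Suppose now that (3) holds and that both canonical bundles are nowhere torsion. Theorem~\ref{thm:main} applies by Proposition~\ref{prop:hypothesis}. By part (3) of that theorem, $\pi$ contracts no curve. So $\pi$ has finite fibres and (1) follows.
\end{proof}

The same argument shows that derived equivalent twisted orbifolds with nowhere torsion canonical bundles are isomorphic, whether or not they arise as duals. We next give a condition under which no hypothesis on $\bY$ is needed.

\begin{corollary}\label{cor:unique}
Let $\bX$ be a stack with $\omega_{\bX}$ nowhere torsion. Suppose that no exceptional divisor over $\widehat X$ has log discrepancy of the form $1/e$, with $e$ a positive integer, with respect to $(\widehat X,\Delta_{\widehat X})$. Then every stack $\bY$ with $D^b(\bY)\simeq D^b(\bX)$ has the same dual as $\bX$. If moreover $\bX$ is a connected orbifold, then $\bY\simeq\bX$.
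\end{corollary}

\begin{proof}
Let $\pi$ be as in Theorem~\ref{thm:B}. Since $\pi$ is crepant, a $\pi$-exceptional divisor $D$ would have log discrepancy $1/e_D$. So the exceptional locus of $\pi$ has codimension at least two.

\'Etale locally, write $\widehat X=U/G$ with $U$ smooth and connected. Let $Y'$ be the normalisation of the component of $\widehat Y\times_{\widehat X}U$ which dominates $U$. It is finite and surjective over $\widehat Y$, and $Y'\to U$ is a local isomorphism outside a subset of codimension at least two in $Y'$. A finite type morphism from a normal scheme to a regular one which is \'etale in codimension one is \'etale \cite[Tag~0EA4]{Stacks}. Applying this on \'etale charts of $Y'$, we see that $Y'\to U$ is \'etale. Hence $\pi$ has finite fibres, and the duals are isomorphic by Theorem~\ref{thm:main}. The last statement follows from Proposition~\ref{prop:dual}(2).
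\end{proof}

\begin{remark}
The condition on log discrepancies clearly holds for terminal pairs. It also holds for an orbifold whose stabilisers all act faithfully on the fibres of $\omega_{\bX}$, which is the case considered in \cite{IO}. Indeed, in a chart $[U/G]$, an exceptional divisor over $U/G$ has log discrepancy $a/r$. Here $a\geq2$ is the log discrepancy of a divisor over $U$ lying above it, and $r$ is the order of the inertia group of that divisor. This cyclic group acts on the fibre of $\omega_U$ by the $a$-th power of a faithful character. So $a$ and $r$ are coprime, and $a/r$ is not of the form $1/e$.
\end{remark}

\section{Finiteness of Fourier--Mukai partners}

In this section we prove Theorem~\ref{thm:C}. We first bound the possible duals, and then the stacks with a given dual.

\begin{lemma}\label{lem:crepant}
Let $(X,\Delta)$ be a projective $\bQ$-factorial klt pair. There are only finitely many projective birational morphisms $\pi\colon Y\to X$, with $Y$ normal, such that the divisor $\Delta_Y$ defined by $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$ is effective.
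\end{lemma}

\begin{proof}
This is a standard consequence of \cite{BCHM}. Only finitely many exceptional divisors $E_1,\ldots,E_s$ over $X$ have discrepancy at most zero \cite[Proposition~2.36]{KM}. By \cite[Corollary~1.4.3]{BCHM}, there is a projective birational morphism $\widetilde X\to X$, with $\widetilde X$ $\bQ$-factorial, which extracts exactly these. Let $\widetilde\Delta\geq0$ be the crepant pullback of $\Delta$.

For any $Y$ as in the statement, $\widetilde X\dashrightarrow Y$ is a birational contraction. So $Y$ is the ample model over $X$ of the pullback to $\widetilde X$ of an ample divisor on $Y$. As $X$ is $\bQ$-factorial, this pullback is $\bQ$-linearly equivalent over $X$ to some $\sum t_iE_i$. After scaling, we may take the $t_i$ as small as we like.

Choose $F=\sum f_iE_i$, with all $f_i$ positive and rational, such that $-F$ is ample over $X$. Choose a general ample $\bQ$-divisor $A$ which is $\bQ$-linearly equivalent to $-F$ over $X$. For a fixed small rational $\varepsilon>0$ and all sufficiently small $t_i$, the divisor
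\[
\Theta=\widetilde\Delta+\varepsilon A+\varepsilon F+\sum t_iE_i
\]
is a klt boundary, and $K_{\widetilde X}+\Theta$ is $\bQ$-linearly equivalent to $\sum t_iE_i$ over $X$. These boundaries contain the fixed ample divisor $\varepsilon A$ and vary in a finite dimensional rational affine space. By \cite[Corollary~1.1.5]{BCHM}, the divisors $K_{\widetilde X}+\Theta$ have only finitely many ample models over $X$.
\end{proof}

For a connected projective orbifold $\bW$ of dimension $n$, put $\vol(\bW)=(K_W+\Delta_W)^n$. This number is unchanged by crepant birational morphisms. It is multiplied by $d$ on passing to a connected finite \'etale cover of degree $d$. It is non-zero if $\omega_{\bW}$ is ample or anti-ample.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\bY$ be a projective stack which is derived equivalent to $\bX$. The spaces $\widehat X$ and $\widehat Y$ are finite over $X$ and $Y$, so they are projective. By Theorem~\ref{thm:B}, Lemma~\ref{lem:crepant} and Proposition~\ref{prop:orbifold}(1), there are finitely many possibilities for $\widehat{\bY}$. Each component of $\widehat{\bY}$ has the same volume as the corresponding component of $\widehat{\bX}$, and this is non-zero by Proposition~\ref{prop:dual}(3).

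Fix one possibility for $\widehat{\bY}$. The number of components of $\bY$ is at most that of $\widehat{\bY}$. It therefore suffices to show that there are finitely many possibilities for a component $\bY_0$ of $\bY$. Let $K$ be its generic stabiliser. By Proposition~\ref{prop:dual}(2), $\bW=\bY_0^{\rig}$ is a component of $\widehat{\bY}$. Summing over the components $\bW'$ of $\widehat{\bY}_0$, we have
\[
|\Irr K|=\deg(\widehat{\bY}_0\to\bW)=\sum_{\bW'}\frac{\vol(\bW')}{\vol(\bW)} .
\]
So the number of conjugacy classes of $K$ is bounded. By Landau's theorem \cite{Lan}, only finitely many finite groups have a given number of conjugacy classes. Hence there are finitely many possibilities for the pair $(\bW,K)$.

It remains to count the gerbes over $\bW$ with fibre $BK$, for which we use \cite[Chapter~IV]{Gir}. The band of such a gerbe is given by an $\operatorname{Out}(K)$-torsor on $\bW$. There are finitely many of these, because $\pi_1(\bW)$ is a quotient of the fundamental group of a dense open subscheme, and so is topologically finitely generated. The gerbes with a given band, if there are any, form a torsor under $H^2(\bW,\mathcal{Z})$. Here $\mathcal{Z}$ is the centre of the band, a locally constant sheaf of finite abelian groups. This cohomology group is finite, by the spectral sequence of an \'etale atlas and finiteness of \'etale cohomology for schemes of finite type over $k$.
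\end{proof}

Volumes also show that the underlying orbifold can be read off from the dual.

\begin{corollary}\label{cor:rig}
Let $\bX,\bY$ be derived equivalent connected stacks, each with ample or anti-ample canonical bundle. Then $\bX^{\rig}\simeq\bY^{\rig}$, and the generic stabilisers of $\bX$ and $\bY$ have the same number of conjugacy classes.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A}, both rigidifications are components of $\widehat{\bX}\simeq\widehat{\bY}$. Each is therefore a finite \'etale cover of the other. Their volumes are non-zero, so both covers have degree one. The formula for $|\Irr K|$ above then gives the second statement.
\end{proof}

\section{Examples}

Here we work out what the theorems say in three cases.

\begin{example}
Let $X$ be a smooth connected projective variety with $\omega_X$ nowhere torsion. Let $\bX$ and $\bY$ be $\mu_N$-gerbes over $X$, with classes $\alpha,\beta\in\Br X$. The dual of $\bX$ is the disjoint union of the pairs $(X,i\alpha)$ for $i\in\bZ/N$. We claim that $D^b(\bX)\simeq D^b(\bY)$ if and only if some automorphism of $X$ carries the subgroup $\langle\alpha\rangle$ onto $\langle\beta\rangle$.

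Such an automorphism clearly gives an isomorphism of duals. Conversely, if the derived categories are equivalent, then Theorem~\ref{thm:A} gives automorphisms $g,h$ of $X$ with $g^*\alpha\in\langle\beta\rangle$ and $h^*\beta\in\langle\alpha\rangle$. Hence $\alpha$ and $\beta$ have the same order, and $g^*\langle\alpha\rangle=\langle\beta\rangle$.
\end{example}

\begin{example}
Let $\widetilde C\to C$ be a connected \'etale double cover of a curve of genus at least two. Let $S_3$ act on $\widetilde C$ through the sign character and put $\bX=[\widetilde C/S_3]$. The generic stabiliser is $\bZ/3$, and monodromy exchanges its two non-trivial characters. So $\widehat{\bX}=C\sqcup\widetilde C$, and the Brauer class vanishes by Tsen's theorem. By Theorem~\ref{thm:A}, two stacks of this kind are derived equivalent exactly when their base curves are isomorphic and their covering curves are isomorphic. In particular, $\bX$ is not derived equivalent to $C\times B\mu_3$, although the invariants of Corollary~\ref{cor:rig} agree.
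\end{example}

\begin{example}
The moduli stack $\overline{\mathcal{M}}_{1,1}\simeq\bP(4,6)$ has anti-ample canonical bundle and generic stabiliser $\mu_2$. By Tsen's theorem and Proposition~\ref{prop:orbifold}(2), an orbifold curve has no non-zero Brauer classes. The dual is therefore two untwisted copies of $\bP(2,3)$.

Let $\bY$ be any connected stack which is derived equivalent to $\overline{\mathcal{M}}_{1,1}$. There are no exceptional divisors over a curve, so $\bY$ has the same dual by Corollary~\ref{cor:unique}. Thus $\bY^{\rig}\simeq\bP(2,3)$. By the formula for $|\Irr K|$, the generic stabiliser of $\bY$ has two conjugacy classes, and so has order two. The Kummer sequence gives
\[
H^2(\bP(2,3),\mu_2)\simeq\Pic\bP(2,3)/2\simeq\bZ/2 ,
\]
and both of the corresponding gerbes have the required dual. Hence $\overline{\mathcal{M}}_{1,1}$ has exactly one connected Fourier--Mukai partner other than itself, namely $\bP(2,3)\times B\mu_2$.
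\end{example}

\end{document}
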